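\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\hess}{\operatorname{hess}}

\begin{document}

\title[Higher Hessians and Lefschetz properties]{Higher Hessians and the Lefschetz properties through binary monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gondim's existence theorems for forms with vanishing higher Hessians and for Gorenstein algebras without the Lefschetz properties. For $N\ge3$ and $2\le k<d/2$ we write down an irreducible hypersurface of degree $d$ in $\PP^N$, not a cone, whose Hessians of order $2,\dots,k$ vanish and whose other Hessians do not. For $d/N<k<d/2$, one formula gives an Artinian Gorenstein algebra of codimension $N+1$ and socle degree $d$, with unimodal Hilbert vector, which fails the Weak Lefschetz Property at step $k$. For $N,d\ge3$ such a $k$ exists exactly when $(N,d)\neq(3,3),(3,4),(3,6),(4,4)$.
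\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface in $\PP^N$ with vanishing Hessian is a cone when $N\le3$, and need not be one when $N\ge4$. This is the theorem of Gordan and Noether \cite{GN}. Watanabe \cite{Wa,MW} introduced Hessians of higher order and showed that they govern the Strong Lefschetz Property (SLP) of the Gorenstein algebra of a form. Stanley's nonunimodal Hilbert vector \cite{St} shows that even the Weak Lefschetz Property (WLP) can fail. Ikeda \cite{Ik} found a quintic in four variables for which it fails although the Hilbert vector is unimodal.

Gondim \cite{Go} extended these examples to arbitrary degree and codimension. His main result is the following.

\medskip
\noindent\textbf{Theorem} (Gondim). \emph{Let $N\ge3$ and $d\ge3$.}
\begin{enumerate}
\item \emph{For $2\le k<d/2$ there is an irreducible form $f$ of degree $d$ in $N+1$ variables, not defining a cone, such that $\hess^1_f\ne0$, $\hess^r_f=0$ for $2\le r\le k$, and $\hess^{k+1}_f\neq0$ if $k+1\le d/2$.}
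\item \emph{If $(N,d)\ne(3,3),(3,4)$, some standard graded Artinian Gorenstein algebra of codimension $N+1$ and socle degree $d$ fails the SLP. The failure can be placed at any step $k$ with $2\le k<d/2$, and also at $k=1$ if $N\ge4$.}
\item \emph{If $(N,d)\ne(3,3),(3,4),(3,6),(4,4)$, some such algebra has unimodal Hilbert vector and fails the WLP.}
\end{enumerate}
\medskip

The aim of this note is to prove all of this with explicit forms and linear algebra. The only outside fact we use is that a form defines a Gorenstein algebra with symmetric Hilbert vector.

In \cite{Go}, the nonvanishing assertions of (1) rest on the Gordan--Noether theorem, on general choices, and on an analysis of two blocks of the Hessian matrix. Part (3) is divided into five constructions, and in the last one unimodality is taken from Iarrobino and Srinivasan \cite{IS}. Later, Perazzo forms $\sum x_jg_j(u,v)+g(u,v)$ were studied in \cite{FMM,A,MP}. The work closest to our proof of (3) is that of Mir\'o-Roig and P\'erez \cite{MP}. For such forms with at least three variables $x_j$, hence in codimension at least five, they determine the extremal Hilbert vectors, prove unimodality, and characterize the WLP. Related examples appear in \cite{BMMN,ADF}.

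We keep two ideas from this literature. One is the dimension count of \cite[Proposition 2.1 and Lemma 3.6]{Go}. The other is the splitting of the derivatives of a Perazzo form into two groups, as in \cite[Section 3]{MP}. Our forms are variants of those of Ikeda and Gondim, and several special cases coincide with Gondim's (see Example \ref{ex:low}). The simplifications are these.
\begin{itemize}
\item In (1), a different choice of exponents reduces the nonvanishing in \emph{every} order $r>k$ to one triangular matrix.
\item In (3), one family and one argument cover all $N$ and $d$. The four excluded pairs are those for which no integer lies strictly between $d/N$ and $d/2$.
\item Unimodality requires no knowledge of the Hilbert vector. One group of derivatives gains a dimension at each step, and the other loses at most one.
\end{itemize}

Section 1 fixes the notation. Section 2 proves (1). It also gives a short construction of Gondim's second family, the GNP-polynomials, which is not needed for the Theorem. Section 3 proves (2) and (3). The Appendix treats the classical case $k=1$.

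\section{Preliminaries: derivatives, Hessians and Lefschetz maps}

Let $\K$ be a field of characteristic zero and $R$ a polynomial ring over $\K$ in $N+1$ variables. Let $Q$ be the ring of differential operators with constant coefficients. We use capital letters for derivations, so that $U=\partial/\partial u$, $X=\partial/\partial x$, and so on.

For $0\neq f\in R_d$, the quotient $A=Q/\Ann(f)$ is a standard graded Artinian Gorenstein algebra of socle degree $d$, and the numbers $h_r=\dim A_r$ satisfy $h_r=h_{d-r}$ (see \cite[Section 2]{MW}). The Hilbert vector $(h_0,\dots,h_d)$ is therefore unimodal as soon as $h_0\le h_1\le\dots\le h_{\lfloor d/2\rfloor}$. The codimension of $A$ is $h_1$. It equals $N+1$ exactly when the first partials of $f$ are linearly independent, that is, when $V(f)\subset\PP^N$ is not a cone.

The algebra $A$ has the WLP if, for some $L\in Q_1$, all the maps $\bullet L\colon A_r\to A_{r+1}$ have maximal rank. It has the SLP if, for some $L$, all the maps $\bullet L^j\colon A_r\to A_{r+j}$ do.

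We work with the space of derivatives of order $r$,
\[
D_r=\{\alpha f:\alpha\in Q_r\}\subset R_{d-r}.
\]
The map $\alpha\mapsto\alpha f$ identifies $A_r$ with $D_r$, and turns multiplication by $L$ into differentiation by $L$.

For $r\le d/2$, the Hessian of order $r$ is $\hess^r_f=\det(\alpha_i\alpha_jf)$, where the $\alpha_i$ form a basis of $A_r$. It is well defined up to a nonzero scalar. If the $\alpha_i$ merely span $A_r$ and this determinant is nonzero, then they are a basis, since a relation among them would give a relation among the rows.

We need the following half of Watanabe's criterion \cite{Wa,MW}.

\begin{lem}\label{lem:wat}
Let $r\le d/2$. If $\bullet L^{d-2r}\colon A_r\to A_{d-r}$ is injective for no $L\in Q_1$, then $\hess^r_f=0$.
\end{lem}

\begin{proof}
Let $a\in\K^{N+1}$ be the coefficient vector of $L$. A form $G$ of degree $e$ satisfies $L^eG=e!\,G(a)$. So if $\alpha\neq0$ is in the kernel, then $(\alpha\alpha_jf)(a)=0$ for all $j$, and $\hess^r_f(a)=0$. This holds for every $a$, and $\K$ is infinite.
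\end{proof}

\section{Explicit forms with vanishing higher Hessians}

Every vanishing statement below comes from one count. It is Gondim's criterion \cite[Proposition 2.1 and Lemma 3.6]{Go}, read in $D_r$.

\begin{prop}\label{prop:count}
Let $P\subset R$ be the subring generated by some of the variables. If $\dim(D_r\cap P)>\dim P_{d-r-j}$, then $\bullet L^j\colon A_r\to A_{r+j}$ is injective for no $L\in Q_1$. In particular, if $r<d/2$ and $\dim(D_r\cap P)>\dim P_r$, then $\hess^r_f=0$ and $A$ fails the SLP at step $r$.
\end{prop}

\begin{proof}
The operator $L^j$ maps $D_r\cap P$ into $P_{d-r-j}$. For the last assertion take $j=d-2r$, and use Lemma \ref{lem:wat} and $h_r=h_{d-r}$.
\end{proof}

Except in Theorem \ref{thm:gnp} and its definition, we take $P=\K[u,v]$, so that $\dim P_r=r+1$. We will use freely that the derivatives of a monomial span the same space as its divisors.

\begin{thm}\label{thm:hess}
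Let $N\ge3$ and $2\le k<d/2$. Put $g_1=uv^{d-2}$, $g_2=u^{k+1}v^{d-k-2}$ and
\[
f=xg_1+yg_2+x^d+z_1^d+\dots+z_{N-3}^d .
\]
Then $f$ is irreducible, $V(f)\subset\PP^N$ is not a cone, and for $1\le r\le d/2$
\[
\hess^r_f=0\iff 2\le r\le k .
\]
\end{thm}

\begin{proof}
Since $f$ has degree one in $y$, in any factorization one factor is free of $y$. This factor divides both $g_2$ and $f|_{y=0}$. The latter contains the term $x^d$, so it is divisible by neither $u$ nor $v$. Hence the factor is constant, and $f$ is irreducible.

Let $2\le r\le d/2$, and put $m_i=u^iv^{d-r-i}$. Note that $k+1\le d-r$. The operators $XM$ and $YM$, with $M$ a monomial of degree $r-1$ in $U,V$, produce from $f$ the divisors of degree $d-r$ of $g_1$ and $g_2$, up to scalars. These divisors are
\begin{equation}\label{eq:div}
m_0,\ m_1\qquad\text{and}\qquad m_i\ \text{ for }\ \max(0,k+2-r)\le i\le k+1 .
\end{equation}

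\emph{The orders $2\le r\le k$.} The list \eqref{eq:div} consists of $r+2$ distinct monomials, so $\hess^r_f=0$ by Proposition \ref{prop:count}.

\emph{The orders $r>k$.} The list is now $m_0,\dots,m_{k+1}$. For $0\le i\le k+1$, choose a scalar multiple $\alpha_i$ of some $XM$ or $YM$ with $\alpha_if=m_i$, and put $\beta_i=U^iV^{r-i}$. A monomial operator of degree $r$ which does not kill $f$ is of the form $XM$ or $YM$, or is one of the $\beta_i$, or is one of $X^r,Z_1^r,\dots,Z_{N-3}^r$. Hence $A_r$ is spanned by the three groups
\[
\alpha_0,\dots,\alpha_{k+1};\qquad\beta_0,\dots,\beta_{k+1};\qquad X^r,Z_1^r,\dots,Z_{N-3}^r .
\]
Each $\alpha_i$ kills $\K[u,v]$. The last group sends $f$ to multiples of $x^{d-r}$ and the $z_l^{d-r}$, which the first two groups kill. So the Hessian matrix of these operators is
\begin{equation}\label{eq:block}
\begin{pmatrix}0&T&0\\ T^{t}&*&0\\0&0&\Delta\end{pmatrix},
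\qquad\text{with determinant }\pm(\det T)^2\det\Delta .
\end{equation}
Here $\Delta$ is diagonal, with nonzero multiples of $x^{d-2r}$ and the $z_l^{d-2r}$ as entries, and
\[
T_{ij}=U^jV^{r-j}\bigl(u^iv^{d-r-i}\bigr).
\]
This is zero for $j>i$, and is a nonzero multiple of $v^{d-2r}$ for $j=i$. Thus $\det T\neq0$ and $\hess^r_f\ne0$.

\emph{The order $r=1$.} Use the groups $X,Y$; $U,V$; $Z_1,\dots,Z_{N-3}$, and set $x=0$. The Hessian matrix again has the shape \eqref{eq:block}. Now $\Delta$ is diagonal with entries $d(d-1)z_l^{d-2}$, and $T$ is the Jacobian matrix of $g_1,g_2$, with
\[
\det T=-k(d-1)\,\frac{g_1g_2}{uv}\ne0 .
\]
So the first partials of $f$ are linearly independent and $\hess^1_f\neq0$.
\end{proof}

\begin{rmk}
The derivatives of order $k-1$ of $g_1,g_2$ span a space of dimension $k+2$. So $f$ is an exceptional polynomial of order $k$ in the sense of \cite[Definition 2.2]{Go}, and Theorem \ref{thm:hess} contains \cite[Theorem 2.3]{Go}. For $N=3$ and $d=5$ we get Ikeda's quintic, with $x^5$ in place of its term involving only $x$ and $y$.
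\end{rmk}

We turn to the second family of \cite{Go}. Let $n+1\ge m\ge2$ and $1\le k<e$. A \emph{GNP-polynomial of type $(m,n,k,e)$} is a form $f=\sum_{i=1}^sf_ig_i$, not defining a cone in $\PP^{m+n}$, where the $f_i\in\K[x_0,\dots,x_n]_k$ are linearly independent, the $g_i\in\K[u_1,\dots,u_m]_e$ are linearly independent, and $s>\binom{m-1+k}{k}$. Since $D_k$ contains every $g_i$, Proposition \ref{prop:count} with $P=\K[u_1,\dots,u_m]$ gives $\hess_f^k=0$.

The next statement is \cite[Theorem 2.8]{Go}, from which one case has to be removed.

\begin{thm}\label{thm:gnp}
Let $N\ge4$ and $1\le k<e$. There is a GNP-polynomial of some type $(m,n,k,e)$ with $m+n=N$ if and only if $(N,k,e)\ne(5,1,2)$.
\end{thm}

\begin{proof}
Suppose $(N,k,e)\ne(5,1,2)$. Take $m=\lfloor N/2\rfloor$, so that $n\in\{m,m+1\}$, and let $s$ be the smaller of $\binom{n+k}{k}$ and $\binom{m-1+e}{e}$. Both numbers exceed $\binom{m-1+k}{k}$. Both are also at least $n+1$: the second is at least $\binom{m+1}{2}\ge m+2$ if $m\ge3$, and equals $e+1\ge N-1=n+1$ if $m=2$.

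We may therefore choose distinct monomials $f_1,\dots,f_s$ including every $x_j^k$, and distinct monomials $g_1,\dots,g_s$ including every $u_j^e$. Suppose $Lf=0$ with $L\in Q_1$, and split $L=L_x+L_u$ according to the two sets of variables. Comparing bidegrees gives $\sum(L_xf_i)g_i=0$ and $\sum f_i(L_ug_i)=0$. So $L_x$ kills every $x_j^k$ and $L_u$ kills every $u_j^e$. Hence $L=0$, and $V(f)$ is not a cone.

If $(N,k,e)=(5,1,2)$, then $m\in\{2,3\}$, and $s=n+1=6-m$ because $V(f)$ is not a cone. For $m=2$ this requires four independent binary quadrics. For $m=3$ it contradicts $s>m$.
\end{proof}

\section{Gorenstein algebras without the Lefschetz properties}

We begin with the SLP.

\begin{cor}\label{cor:slp}
Let $N\ge3$ and $1\le k<d/2$, with $(N,k)\ne(3,1)$. There is an irreducible form $f$ of degree $d$ in $N+1$ variables, not defining a cone, such that $\hess^k_f=0$ and $\bullet L^{d-2k}\colon A_k\to A_{d-k}$ is an isomorphism for no $L$. In particular, the SLP fails for some algebra of codimension $N+1$ and socle degree $d$ whenever $N,d\ge3$ and $(N,d)\ne(3,3),(3,4)$.
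\end{cor}

\begin{proof}
Take the form of Theorem \ref{thm:hess} if $k\ge2$, and that of the Appendix if $k=1$. Both satisfy the hypothesis of Proposition \ref{prop:count} with $r=k$. For the last assertion take $k=1$ if $N\ge4$, and $k=2$ if $N=3$ and $d\ge5$.
\end{proof}

The pair $(N,k)=(3,1)$ is ruled out by the Gordan--Noether theorem.

For the WLP, we space the exponents so that \emph{every} binary form of degree $d-k$ is a derivative of $f$.

\begin{thm}\label{thm:wlp}
Let $N,d,k$ be positive integers with $d/N<k<d/2$. Put $n=\lfloor d/k\rfloor$, $t=N-1-n\ge0$ and
\[
f=\sum_{j=1}^{n}x_jg_j+z_1^d+\dots+z_t^d,\qquad g_j=u^{jk-1}v^{d-jk}.
\]
Then $A=Q/\Ann(f)$ has codimension $N+1$, socle degree $d$ and unimodal Hilbert vector, and $\bullet L\colon A_k\to A_{k+1}$ has maximal rank for no $L\in Q_1$.
\end{thm}

\begin{proof}
Let $S=\K[U,V]$. For $r\ge1$ let $W_r\subset D_r\cap P$ be the span of the forms $X_j\alpha f=\alpha g_j$ with $\alpha\in S_{r-1}$.

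For $0\le i\le d-k$, the monomial $u^iv^{d-k-i}$ divides $g_j$, where $j=\lfloor i/k\rfloor+1\le n$. Thus
\begin{equation}\label{eq:full}
W_k=P_{d-k}.
\end{equation}
As $\dim P_{d-k}>\dim P_{d-k-1}$, Proposition \ref{prop:count} shows that $\bullet L\colon A_k\to A_{k+1}$ is never injective.

Now let $1\le r\le d/2$. A monomial operator of degree $r$ which does not kill $f$ lies in some $X_jS_{r-1}$, or lies in $S_r$, or is some $Z_l^r$. Hence
\[
D_r=W_r\oplus S_rf\oplus\langle z_1^{d-r},\dots,z_t^{d-r}\rangle .
\]
The sum is direct because the summands involve disjoint sets of monomials. If $\alpha\in S_r$ kills $f$, then it kills all derivatives of $f$. By \eqref{eq:full} and $r\le d-k$, these include all of $P_r$, so $\alpha=0$. Therefore
\[
h_r=\dim W_r+(r+1)+t .
\]
In particular $h_1=n+2+t=N+1$.

The operator $U$ maps $W_r$ into $W_{r+1}$, with kernel contained in $\K v^{d-r}$. So $\dim W_{r+1}\ge\dim W_r-1$, and consequently $h_{r+1}\ge h_r$ whenever $r+1\le d/2$. By symmetry the Hilbert vector is unimodal, and $h_k\le h_{k+1}$ since $k<d/2$. The noninjective map $\bullet L\colon A_k\to A_{k+1}$ therefore does not have maximal rank.
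\end{proof}

\begin{cor}\label{cor:wlp}
Let $N,d\ge3$ with $(N,d)\ne(3,3),(3,4),(3,6),(4,4)$. There is a standard graded Artinian Gorenstein algebra of codimension $N+1$ and socle degree $d$, with unimodal Hilbert vector, which fails the WLP.
\end{cor}

\begin{proof}
Write $d=2k+\varepsilon$ with $\varepsilon\in\{1,2\}$, so that $k$ is the largest integer below $d/2$. The condition $d/N<k$ reads $(N-2)k>\varepsilon$. It fails only for $(N,k,\varepsilon)=(3,1,1)$, $(3,1,2)$, $(3,2,2)$, $(4,1,2)$, which are the four excluded pairs. In all other cases Theorem \ref{thm:wlp} applies.
\end{proof}

Theorem \ref{thm:hess} and Corollaries \ref{cor:slp} and \ref{cor:wlp} prove the three parts of the Theorem in the Introduction.

\begin{ex}\label{ex:low}
For $k=\lfloor(d-1)/2\rfloor$ and $t=0$, the first forms of Theorem \ref{thm:wlp} are the following.
\[
\begin{array}{c|l|l}
d&f&\text{Hilbert vector}\\ \hline
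3&x_1v^2+x_2uv+x_3u^2&(1,5,5,1)\\
4&x_1v^3+x_2uv^2+x_3u^2v+x_4u^3&(1,6,6,6,1)\\
5&x_1uv^3+x_2u^3v&(1,4,7,7,4,1)\\
6&x_1uv^4+x_2u^3v^2+x_3u^5&(1,5,8,8,8,5,1)
\end{array}
\]
For $d\ge7$ the form is $x_1u^{k-1}v^{d-k}+x_2u^{2k-1}v^{d-2k}$. The cubic is Perazzo's \cite{Pe}. The forms with $d\ne3,6$ occur, as parts of separate constructions, in the proofs of \cite[Theorems 2.3 and 3.8]{Go}.
\end{ex}

\begin{rmk}
The Theorem asserts nothing about the four excluded pairs, and we add nothing about them. The WLP always holds for $(3,3)$ and $(3,4)$ by \cite{GN}, and for $(4,4)$ by \cite[Theorem 3.5]{Go}. For $(3,6)$ it is conjectured to hold in \cite{AS}.
\end{rmk}

\section*{Appendix: The first Hessian}

For completeness we check a classical example of the type found by Gordan, Noether and Perazzo \cite{GN,Pe}. For $N\ge4$ and $d\ge3$ let
\[
f=x_1u^{d-1}+x_2u^{d-2}v+x_3v^{d-1}+z_1^d+\dots+z_{N-4}^d .
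\]
This form has total degree one in $x_1,x_2,x_3$. In any factorization, one factor is free of these variables, so it divides both $u^{d-1}$ and $v^{d-1}$ and is constant. Thus $f$ is irreducible. Each first partial of $f$ contains a monomial occurring in no other first partial, so $V(f)$ is not a cone. Finally, $\dim(D_1\cap P)\ge3>\dim P_1$, so $\hess^1_f=0$ by Proposition \ref{prop:count}.

\end{document}
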